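\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{{\bf A}}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Ib}{{\bf I}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Qb}{{\bf Q}}
\newcommand{\B}{\mathbb}
\newcommand{\C}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\gS}{\Sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Normalised growth degrees]{Growth degree classification for integer matrices of arbitrary joint spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $m_n$ for the largest norm of a product of $n$ matrices drawn from a finite set of integer matrices with joint spectral radius $\rho$. Bell, Coons and Hare proved that if $\rho=1$, then $m_n\asymp n^k$ for an integer $k$. We classify growth degrees with no hypothesis on $\rho$. The values of $\lim\log(\rho^{-n}m_n)/\log n$ are exactly the nonnegative limits of computable sequences of rationals. We also determine the possible lower and upper limits, the exponents $\alpha$ for which $m_n\asymp\rho^nn^\alpha$ can hold, and, up to a polynomial change of time scale, all possible orders of growth of $\max_{j\le n}\rho^{-j}m_j$. Every possibility is attained by a pair of matrices with entries in $\{0,1\}$. This settles the nonnegative integer case of a question of Jungers, Protasov and Blondel, and it applies to regular sequences.
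\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{\Ab_1,\ldots,\Ab_m\}$ be a finite set of real $d\times d$ matrices. For a word $w=i_1\cdots i_n$ over $\gS_m=\{1,\ldots,m\}$, put $|w|=n$ and $\Ab_w=\Ab_{i_1}\cdots\Ab_{i_n}$, and set
$$m_n(\A):=\max_{|w|=n}\|\Ab_w\|,\qquad \rho(\A):=\lim_{n\to\infty}m_n(\A)^{1/n}.$$
The choice of norm does not affect our statements, and we use the largest absolute row sum. We write $x_n\asymp y_n$ if $x_n/y_n$ lies between two positive constants for all large $n$.

The number $\rho(\A)$ is the joint spectral radius of Rota and Strang \cite{RS}; see \cite{Jungers} for its theory. Call $\A$ {\em non-degenerate} if $\rho(\A)>0$, which for integer matrices forces $\rho(\A)\ge1$. The growth that remains after the exponential rate is removed is measured by
$$a_n(\A):=\rho(\A)^{-n}m_n(\A)\qquad\mbox{and}\qquad \bar a_n(\A):=\max_{0\le j\le n}a_j(\A).$$
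Submultiplicativity gives $a_n(\A)\ge1$, and Bell \cite{B2005} showed that $a_n(\A)=O(n^{d-1})$. So the {\em lower and upper normalised growth degrees}
$$\delta_-(\A):=\liminf_{n\to\infty}\frac{\log a_n(\A)}{\log n},\qquad \delta_+(\A):=\limsup_{n\to\infty}\frac{\log a_n(\A)}{\log n}$$
are finite and nonnegative. When they agree we call their value the {\em normalised growth degree} of $\A$.

Jungers, Protasov and Blondel \cite[Problem 2]{JPB} asked whether this degree always exists and is an integer, and in particular whether this is so for nonnegative integer matrices. They proved that it is so for nonnegative integer matrices with $\rho(\A)=1$. Bell, Coons and Hare \cite[Theorem 1]{BCH} removed the sign condition: {\em if $\A$ consists of integer matrices and $\rho(\A)=1$, then $m_n(\A)\asymp n^k$ for some integer $k\ge0$.} Their classification places all sets with $\rho(\A)>1$ in a single class, that of infinite growth degree.

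For real matrices the answer is negative. Guglielmi and Zennaro \cite{GZ} found fractional exponents for infinite compact sets. Protasov and Jungers \cite{PJ} gave a pair with $\delta_+=1/3$, Morris \cite{Morris} gave pairs with $\delta_-=0$ and $\delta_+=1$, and Varney and Morris \cite{VM} gave a pair with $a_n\asymp n^{1/3}$. The closest result to ours is due to Colbrook and Stepaniants \cite[Section 3]{CS}. They showed that for every real $\alpha\ge0$ some pair of real matrices has $a_n\asymp n^\alpha$, and that rational entries suffice for every rational $\alpha$ and for some irrational ones, such as $1-\log3/\log4$. Clearing denominators gives integer examples, with entries of both signs. Integer matrices can have only countably many degrees, and these works do not say which they are.

In this paper, we determine them. The answer is in terms of computability, as in the theorem of Hochman and Meyerovitch \cite{HM} on entropies of multidimensional shifts of finite type. We need the following definitions.

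A nondeterministic Turing machine {\em computes} a function if, on each input, it has an accepting run and every accepting run prints the value of the function. A real number $\alpha\ge0$ is {\em context-sensitive} if some function $F:\B{N}\to\B{Z}_{\ge0}$ with $F(k)=\alpha k+O(1)$ is computed by such a machine in space $O(k)$. By Kuroda's theorem \cite{Kuroda}, this condition on $F$ says that $\{{\tt a}^k{\tt b}^{F(k)}:k\ge1\}$ is a context-sensitive language. Every nonnegative algebraic number is context-sensitive, as are $e$ and $\pi$, and every context-sensitive number is computable. A matrix is {\em binary} if its entries lie in $\{0,1\}$.

Throughout the paper, {\em $\lambda>1$ denotes an arbitrary number that is the spectral radius of a nonnegative integer matrix.} For example, $\lambda$ may be $2$, the golden ratio, or $2^{1/s}$ for any integer $s\ge1$.

\begin{theorem}\label{main}
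Let $\A$ be a finite non-degenerate set of integer matrices.
\begin{enumerate}
\item[(a)] There is a bounded computable sequence of nonnegative rationals with lower limit $\delta_-(\A)$ and upper limit $\delta_+(\A)$. Conversely, the lower and upper limits of any such sequence are $\delta_-(\C{B})$ and $\delta_+(\C{B})$ for a pair $\C{B}$ of binary matrices with $\rho(\C{B})=\lambda$.
\item[(b)] If $m_n(\A)\asymp\rho(\A)^nn^\alpha$, then $\alpha$ is context-sensitive. Conversely, for every context-sensitive $\alpha$ there is a pair $\C{B}$ of binary matrices with $m_n(\C{B})\asymp\lambda^nn^\alpha$.
\end{enumerate}
In particular, the normalised growth degrees of finite sets of integer matrices are exactly the nonnegative limits of computable sequences of rationals.
\end{theorem}

Both parts of the question in \cite{JPB} therefore have a negative answer for binary matrices. The degree need not exist, and when it exists it need not even be computable. Since $\lambda$ can be arbitrarily close to $1$, the theorem of Bell, Coons and Hare does not extend to any interval $1\le\rho(\A)<1+\eps$.

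Theorem \ref{main} comes from a description of the growth functions themselves. A function $g:\B{N}\to\B{N}$ is {\em context-sensitive} if a nondeterministic machine computes it in space $O(\log n)$, with input and output written in binary. It is {\em admissible} if, in addition, it is nondecreasing and $g(2n)=O(g(n))$. An admissible function is {\em fast} if, for some $\eps>0$, the machine can be chosen to have an accepting run of $O(n^{1-\eps})$ steps on each input $n$.

\begin{theorem}\label{functions}
For a function $\psi:\B{N}\to(0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi(n)\asymp\bar a_{n^c}(\A)$ for some integer $c\ge1$ and some finite non-degenerate set $\A$ of integer matrices;
\item[(ii)] for every sufficiently large integer $c$, there is a pair $\C{B}$ of binary matrices with $\rho(\C{B})=\lambda$ and $\psi(n)\asymp a_{n^c}(\C{B})$;
\item[(iii)] $\psi(n)\asymp g(n)$ for some admissible function $g$.
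\end{enumerate}
If $g$ is fast, then one can take $c=1$ in {\rm(ii)}. If the matrices of $\A$ are nonnegative, then $\bar a_n(\A)\asymp a_n(\A)$.
\end{theorem}

For instance, there are binary pairs for which $m_n$ has the order of $2^n\log\log n$, of $2^ne^{\sqrt{\log n}}$, and of $2^nn^{\pi}/\log n$. With entries of both signs, the running maximum in (i) is needed: Proposition \ref{dips} gives integer matrices for which $a_n$ is not comparable to any monotone sequence. We do not know whether $c=1$ is possible for every admissible function; the obstacle is described at the end of Section \ref{sec:class}. We also make no attempt to classify the possible values of $\rho(\A)$.

Our results carry over to the regular sequences of Allouche and Shallit \cite{AS}. For a commutative semiring $R$, call $f:\gS_m^*\to R$ {\em $R$-regular} if $f(w)={\bf w}^T\Ab_w{\bf v}$ for some matrices $\Ab_1,\ldots,\Ab_m$ and vectors ${\bf v},{\bf w}$ with entries in $R$. Put
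$$\mu_n(f):=\max_{|w|\le n}|f(w)|.$$
The polynomially bounded $\B{Z}$-regular functions are treated in \cite{BCH}, and Coons \cite{Coons} identified the exponential rate of a regular sequence with a joint spectral radius. We classify the next term.

\begin{theorem}\label{regular}
Let $f:\gS_m^*\to\B{Z}$ be $\B{Z}$-regular and not identically zero. Then $\rho(f):=\lim\mu_n(f)^{1/n}$ exists. The lower and upper limits of
$$\frac{\log(\rho(f)^{-n}\mu_n(f))}{\log n}$$
are those of a bounded computable sequence of nonnegative rationals, and if $\mu_n(f)\asymp\rho(f)^nn^\alpha$, then $\alpha$ is context-sensitive. All such pairs of limits, and all such $\alpha$, occur for nonnegative $\B{Z}$-regular functions on $\gS_2^*$ with $\rho(f)=\lambda$.
\end{theorem}

Our construction uses several known ideas. Balancing a small loss against a larger gain goes back to \cite{GZ}, and in \cite{CS} it is carried out for finite sets by a telescoping sum that we also use. Condon and Lipton \cite{CL} made probabilistic automata check repeated histories of a computation. Testing equality by a squared difference is familiar from undecidability proofs for such automata and for matrix products; see \cite{BC,BT}. The reduction to binary pairs adapts \cite{JB}, and Kronecker powers are used to multiply exponents in \cite{VM}. The new point is a check that uses nonnegative weights, costs a correct computation nothing, and limits the total gain of all incorrect computations to a constant. This controls the growth at every scale.

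The paper has three further sections. Section \ref{sec:rest} contains the necessary conditions. In Section \ref{sec:class} we construct matrices with prescribed growth and prove Theorems \ref{main} and \ref{functions}. Section \ref{sec:app} concerns regular sequences.

\section{Restrictions on normalised growth}\label{sec:rest}

We use three standard facts. The joint spectral radius of a set of block triangular matrices is the largest of those of its diagonal blocks \cite[Proposition 1.5]{Jungers}. A finite set with no nontrivial invariant subspace and with joint spectral radius at most $1$ has bounded products \cite[Theorem 2.1]{Jungers}. Finally, the languages accepted in nondeterministic linear space are closed under complement, by the theorem of Immerman \cite{Imm} and Szelepcs\'enyi \cite{Sze}.

We begin with two elementary lemmas about real matrices.

\begin{lemma}\label{doubling}
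If $\A$ is non-degenerate, then $\bar a_{2n}(\A)=O(\bar a_n(\A))$.
\end{lemma}

\begin{proof}
Scale $\A$ so that $\rho(\A)=1$, and choose a basis in which it is block upper triangular with irreducible diagonal blocks. Let $\C{S}$ be the span of all the $\Ab_w$, and let $\pi$ send an element of $\C{S}$ to its block diagonal part. The kernel $J$ of $\pi$ is an ideal with $J^d=0$, and the matrices $\pi(\Ab_w)$ are bounded. Fix finitely many words $v$, of length at most $L$ say, such that the $\pi(\Ab_v)$ form a basis of $\pi(\C{S})$. Then for every word $u$ we can write
$$\Ab_u={\bf D}_u+{\bf X}_u,$$
where ${\bf X}_u\in J$ and ${\bf D}_u$ is a linear combination of these $\Ab_v$ with coefficients bounded independently of $u$.

Let $|w|\le2n$, and write $w=u_1\cdots u_{4d}$ with $|u_i|\le n/(2d)+1$. Expand $\Ab_w=\prod_i({\bf D}_{u_i}+{\bf X}_{u_i})$. The terms with at least $d$ factors from $J$ vanish. In the other terms, substitute ${\bf X}_{u_i}=\Ab_{u_i}-{\bf D}_{u_i}$ and expand again. This writes $\Ab_w$ as a combination, with a bounded number of bounded coefficients, of products of length at most
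$$(d-1)\left(\frac n{2d}+1\right)+4dL.$$
For large $n$ this length is at most $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{monotone}
If $\A$ is non-degenerate and consists of nonnegative matrices, then $a_n(\A)\asymp\bar a_n(\A)$.
\end{lemma}

\begin{proof}
Assume again that $\rho(\A)=1$. Consider the directed graph on $\{1,\ldots,d\}$ with an edge $i\to j$ when some matrix of $\A$ has a positive $(i,j)$ entry. Call a vertex {\em critical} if the restriction of $\A$ to its strongly connected component has joint spectral radius $1$. Critical vertices exist, and the restriction of $\A$ to the other vertices has products of length $t$ of norm $O(\eta^t)$, for some $\eta\in(0,1)$.

Let $b_n\ge1$ be the largest sum of a critical row of a matrix $\Ab_v$ with $|v|\le n$. A row sum of $\Ab_w$ is a sum of weights of paths. Sorting the paths by the time of their first visit to a critical vertex, if any, gives $\|\Ab_w\|=O(b_n\sum_t\eta^t)$ for $|w|\le n$. Hence $\bar a_n(\A)=O(b_n)$.

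Suppose that $b_n$ is attained by row $i$ of $\Ab_v$. The restriction of $\A$ to the component of $i$ has a product of length $n-|v|$ with an entry at least $1/d$. Joining the two indices of this entry to $i$ by paths of length less than $d$, we get a word $u$ with $n\le|uv|\le n+2d$ and $(\Ab_u)_{ii}\ge c$, where $c>0$ depends only on $\A$. Thus $cb_n\le\|\Ab_{uv}\|\le a_n(\A)\,\bar a_{2d}(\A)$.
\end{proof}

The next lemma is where integrality enters. The entries of a product of length $n$ can have a number of digits proportional to $n$, but only $O(\log n)$ of them are needed. The joint spectral radius can be approximated in the same space.

\begin{lemma}\label{space}
If $\A$ is a finite non-degenerate set of integer matrices, then there is a context-sensitive function $U$ with $U(n)\asymp a_n(\A)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\A)$, $m_n=m_n(\A)$ and $a_n=a_n(\A)$, and fix $C$ with $\bar a_n(\A)\le Cn^{d-1}$ for $n\ge1$. We may assume that $n$ is large, and set $U=1$ at the remaining integers. Put $N=n^2$, and let $r$ be a multiple of $1/N$ with
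\begin{equation}\label{range}
\rho-1/N<r\le m_1.
\end{equation}
As $\rho\ge1$, for $0\le j\le N$ we have $(\rho/r)^j\le(1-1/N)^{-N}\le4$, and so
\begin{equation}\label{poly}
r^{-j}m_j\le4CN^{d-1}.
\end{equation}

Given $w=i_1\cdots i_t$ with $t\le N$, put $\Pb_0=\Ib$, and obtain $\Pb_j$ from $r^{-1}\Pb_{j-1}\Ab_{i_j}$ by rounding each entry down to a multiple of $N^{-d-1}$. Each rounding error has norm at most $dN^{-d-1}$, and is afterwards multiplied by a matrix bounded by \eqref{poly}. Therefore
$$\|\Pb_t-r^{-t}\Ab_w\|\le N\cdot dN^{-d-1}\cdot4CN^{d-1}\le1/4.$$
If $M(r,t)$ is the largest value of $\|\Pb_t\|$ over all words of length $t$, then
\begin{equation}\label{approx}
|M(r,t)-r^{-t}m_t|\le1/4.
\end{equation}

Each $\Pb_j$ can be stored in $O(\log n)$ bits. So a machine that guesses the letters of $w$ one at a time can verify an inequality $M(r,t)\ge y$ in space $O(\log n)$, where $y$ is a multiple of $N^{-d-1}$ of size polynomial in $n$. By the Immerman--Szelepcs\'enyi theorem, the negation can be verified in space $O(\log n)$ as well. Trying the values of $y$ in turn computes $M(r,t)$ in this space.

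Now run through $r=m_1,\,m_1-1/N,\,m_1-2/N,\ldots$ and stop as soon as $M(r,N)\ge1/2$. This list meets $(\rho-1/N,\rho]$, and there $r^{-N}m_N\ge1$. By \eqref{approx}, the search stops before it leaves the range \eqref{range}. On the other hand, if $r\ge\rho(1+1/n)$, then
$$r^{-N}m_N\le CN^{d-1}(1+1/n)^{-n^2}<1/4,$$
so the search does not stop at $r$. The value found thus satisfies $1/4\le(r/\rho)^n\le e$, whence $a_n/e\le r^{-n}m_n\le4a_n$. Since $a_n\ge1$ and $1/e>1/4$, \eqref{approx} shows that $U(n):=\lceil M(r,n)\rceil$ has the required properties.
\end{proof}

\begin{theorem}\label{necessary}
If $\A$ is a finite non-degenerate set of integer matrices, then $\bar a_n(\A)\asymp g(n)$ for an admissible function $g$.
\end{theorem}

\begin{proof}
With $U$ as in Lemma \ref{space}, take $g(n)=\max_{1\le j\le n}U(j)$. This is nondecreasing, and it is context-sensitive because the values $U(j)$ can be computed successively in the same space. Lemma \ref{doubling} gives $g(2n)=O(g(n))$.
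\end{proof}

\section{Classification of normalised growth degrees}\label{sec:class}

We start with a small example, modelled on the signed pair in \cite{CS}. It is not needed later, but it shows the mechanism and already has a fractional degree.

\begin{proposition}\label{small}
The matrices
$$\Ab=\left[\begin{matrix}1&3&0&0\\0&4&0&0\\0&0&2&0\\0&0&0&4\end{matrix}\right],\qquad
\Bb=\left[\begin{matrix}0&0&0&0\\4&0&4&0\\0&0&0&4\\0&0&0&4\end{matrix}\right]$$
satisfy $m_n(\{\Ab,\Bb\})\asymp4^n\sqrt{n/\log n}$.
\end{proposition}

\begin{proof}
Divide both matrices by $4$. Then the powers of $\Ab$ are bounded, and each row of $\Bb$ has the form $(p,0,p,y)$ with $p,y\in\{0,1\}$. Multiplying any row $(p,0,p,y)$ on the right by $\Ab^q\Bb$ replaces $p$ by $(1-4^{-q})p$ and $y$ by $y+2^{-q}p$. A row of $\Bb\Ab^{q_1}\Bb\cdots\Ab^{q_t}\Bb$ therefore has sum $O(1)+\sum_j2^{-q_j}p_j$, where $0\le p_j\le1$ and, by telescoping, $\sum_j4^{-q_j}p_j\le1$.

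Choose $q$ with $4^q\asymp n/\log n$, so that $n/q\asymp4^q$. In a product of length at most $n$, the terms with $q_j\le q$ contribute at most $2^q$. There are at most $n/q$ other terms, and they contribute $O(2^q)$. Conversely, with $t=\lfloor(n-1)/(q+1)\rfloor$, the $(2,4)$ entry of $\Bb(\Ab^q\Bb)^t$ is $2^q(1-(1-4^{-q})^t)\asymp2^q$. Further factors $\Ab$ on the right do not change it.
\end{proof}

In the general construction, the word $\Ab^q\Bb$ is replaced by the history of a computation, whose outcome sets the gain.

By the Perron--Frobenius theorem, some power of $\lambda$ is the spectral radius of a primitive nonnegative integer matrix. Raising that matrix to a high power, we may fix an integer matrix $\Qb$ with all entries at least $4$ and with spectral radius $\theta=\lambda^s\ge4$, where $s\in\B{N}$. We work over the semiring
$$\Lambda:=\B{Z}_{\ge0}[\theta-2,\theta^{-1}].$$
Its elements are nonnegative reals, and it contains $\theta-1$ and $\theta^3-1$. For $\lambda=2$ one can take $\Qb=[4]$, and $\Lambda$ is then the set of nonnegative dyadic rationals. The following lemma reduces our task to building a $\Lambda$-regular function.

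\begin{lemma}\label{transfer}
Let $g:\B{N}\to\B{N}$ be nondecreasing with $g(2n)=O(g(n))$. If some $\Lambda$-regular function $f$ has $\max_{|w|=n}f(w)\asymp g(n)$, then there is a pair $\C{B}$ of binary matrices with $m_n(\C{B})\asymp\lambda^ng(n)$. In particular, $\rho(\C{B})=\lambda$.
\end{lemma}

\begin{proof}
Write $f(w)={\bf w}^T\Ab_w{\bf v}$ with entries in $\Lambda$. Delete every index that lies on no path of positive weight from the support of ${\bf w}$ to the support of ${\bf v}$; this does not change $f$. For all remaining $i,j$ there are words $u_i,v_j$ with $({\bf w}^T\Ab_{u_i})_i>0$ and $(\Ab_{v_j}{\bf v})_j>0$. Hence $(\Ab_w)_{ij}=O(f(u_iwv_j))$. Also $f(w)=O(\|\Ab_w\|)$, so $m_n(\A)\asymp g(n)$.

Choose $t\ge2$ so large that $2^t\ge m$ and every entry of every $\theta^t\Ab_i$ is of the form $P(\theta-2)$ with $P\in\B{Z}_{\ge0}[X]$. Replace each such entry by the block $P(\Qb-2\Ib)$. This gives nonnegative integer matrices $\Ab_i'$. If ${\bf u}$ is a positive eigenvector of $\Qb$ and ${\bf 1}$ is the vector of ones, then
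$$\Ab'_w({\bf 1}\otimes{\bf u})=\theta^{t|w|}(\Ab_w{\bf 1})\otimes{\bf u}.$$
The norm of a nonnegative matrix is comparable to that of its product with a fixed positive vector. So $m_n(\A')\asymp\lambda^{rn}g(n)$, where $r=st$.

Next replace each entry $b$ of each $\Ab'_i$ by a binary square block, of one fixed large size, with $b$ ones in every row. This preserves the row sums of all products. We obtain a set $\A''$ of binary matrices with $m_n(\A'')=m_n(\A')$. Since $2^r\ge m$, we can list its elements, with repetitions, as ${\bf C}_v$ for $v\in\{0,1\}^r$.

Finally, define $\Bb_0$ and $\Bb_1$ on the indices $(i,u)$, where $i$ is an index of $\A''$ and $u$ is a binary word of length less than $r$. If $|u|<r-1$, row $(i,u)$ of $\Bb_b$ has a single $1$, in column $(i,ub)$. If $|u|=r-1$, it has the entry $({\bf C}_{ub})_{ij}$ in column $(j,\mbox{empty word})$ for each $j$, and zeros elsewhere. Row $(i,u)$ of $\Bb_w$ then has the same sum as row $i$ of the product of the ${\bf C}_v$, as $v$ runs over the successive complete segments of length $r$ of $uw$. With $n'=\lfloor n/r\rfloor$, it follows that
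$$m_{n'}(\A'')\le m_n(\C{B})\le\max\{m_{n'}(\A''),m_{n'+1}(\A'')\}.$$
Both sides are of order $\lambda^ng(n)$. The last assertion holds because $g$ is polynomially bounded.
\end{proof}

We now encode computations. Fix an integer $\tau\ge1$ and a nondeterministic one-tape machine $\C{M}$. For each $k\ge1$, it starts on a blank tape of $k$ cells, whose ends it can detect and which it never leaves. It may mark cells, and it may accept; once it has halted, its moves change nothing.

A {\em configuration} of width $k$ is a word of length $k$ over a finite alphabet $\Gamma$. Its $i$th letter records the content of cell $i$, the state of $\C{M}$ if the head is at that cell, and the $i$th digit in base $2^\tau$ of a {\em clock}, whose value lies in $[0,2^{\tau k})$. Let $\iota_k$ be the initial configuration, with clock $0$. A {\em step} is a pair $b=(x,y)$ of configurations of the same width $k(b)$, of one of two kinds.
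\begin{itemize}
\item In an {\em ordinary} step, $y$ results from $x$ by one move of $\C{M}$ and an increase of the clock by $1$.
\item In a {\em final} step, $x$ is accepting and has clock $2^{\tau k(b)}-1$, and $y=\iota_{k(b)}$.
\end{itemize}
We call $x$ the source and $y$ the target of $b$, and write $h(b)\le k(b)$ for the number of marked cells of $x$. We identify $b$ with the word $(x_1,y_1)\cdots(x_k,y_k)\#$ over the alphabet $\gS=(\Gamma\times\Gamma)\cup\{\#\}$. The steps of each kind form a regular language, since a finite automaton can check a move and propagate a carry.

A {\em round} of width $k$ is a sequence of ordinary steps followed by one final step, in which the first source is $\iota_k$ and every later source is the preceding target. It has exactly $2^{\tau k}$ steps, and so has length $(k+1)2^{\tau k}$ as a word. Rounds of width $k$ describe the accepting runs of $\C{M}$ on $k$ cells that take fewer than $2^{\tau k}$ moves.

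A finite automaton cannot compare a target with the next source, so we penalise disagreement instead. For $\sigma\in\Gamma$ and $x\in\Gamma^*$, put
$$\phi_\sigma(x):=\sum_{i:\,x_i=\sigma}\theta^{-i}\in[0,1/3].$$
For steps $b=(x,y)$ and $b'=(x',y')$, of any widths, define
$$\kappa(b,b'):=\prod_{\sigma\in\Gamma}\left(1-(\phi_\sigma(y)-\phi_\sigma(x'))^2\right),\qquad
\ell(b):=\begin{cases}\theta^{-3k(b)}&\mbox{if $b$ is final,}\\0&\mbox{if $b$ is ordinary.}\end{cases}$$
Given $w\in\gS^*$, let $b_1\cdots b_t$ be its longest prefix that is a concatenation of steps. For $z\in\{2,4\}$, set
\begin{equation}\label{deff}
p_j:=\prod_{i<j}(1-\ell(b_i))\,\kappa(b_i,b_{i+1}),\qquad f_z(w):=\sum_{j=1}^tz^{h(b_j)}\ell(b_j)\,p_j.
\end{equation}
Thus $1=p_1\ge p_2\ge\cdots\ge0$, and $f_z(wv)\ge f_z(w)$ for all $v$. The function $f_4$ will be used only in Section \ref{sec:app}.

\begin{lemma}\label{isregular}
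The functions $f_2$ and $f_4$ are $\Lambda$-regular.
\end{lemma}

\begin{proof}
We use the standard closure properties \cite[Chapter 1]{BR}. The $\Lambda$-regular functions include the indicator functions ${\bf 1}_L$ of regular languages and the multiplicative maps $\gS^*\to\Lambda$. They are closed under $\Lambda$-linear combinations, pointwise products and the convolution $(f\star f')(w)=\sum_{uv=w}f(u)f'(v)$. If $f$ is regular and vanishes at the empty word, then $f^*=\sum_{j\ge0}f^{\star j}$ is regular.

For $\eta\in\Lambda$ and $c:\gS\to\Lambda$, the function $w_1\cdots w_n\mapsto\sum_ic(w_i)\eta^i$ is regular. Indeed, it is the convolution of $w\mapsto\eta^{|w|}$, a function supported on single letters, and the constant $1$. For $x\in\Gamma^k$ we have the identities
$$1-\phi_\sigma(x)=\theta^{-k}+\sum_{i=1}^k\left(\theta-1-[x_i=\sigma]\right)\theta^{-i},\qquad 1-\theta^{-3k}=\sum_{i=1}^k(\theta^3-1)\theta^{-3i},$$
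where $[x_i=\sigma]$ is $1$ or $0$ according as the equality holds or not. All the coefficients lie in $\Lambda$. Let $E$ be the language of steps. It follows that each of the following functions of $b=(x,y)\in E$, extended by zero outside $E$, is $\Lambda$-regular:
$$\phi_\sigma(x),\quad1-\phi_\sigma(x),\quad\phi_\sigma(y),\quad1-\phi_\sigma(y),\quad\nu(b):=1-\ell(b),\quad\gamma(b):=z^{h(b)}\ell(b).$$

Regard $\kappa$ as a function of the word $bb'$, equal to zero outside $EE$. Its factor indexed by $\sigma$ is
$$\Big(\big(1-\phi_\sigma(y)\big)+\phi_\sigma(x')\Big)\Big(\phi_\sigma(y)+\big(1-\phi_\sigma(x')\big)\Big).$$
Each of the four summands is a convolution of ${\bf 1}_E$ with a function listed above, so $\kappa$ is $\Lambda$-regular. Let $E'$ consist of $E$ and the empty word, and form the pointwise product
$$T:=(\nu^*\star\gamma)\cdot(\kappa^*\star{\bf 1}_{E'})\cdot({\bf 1}_E\star\kappa^*\star{\bf 1}_{E'}).$$
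At $b_1\cdots b_j$, the second factor is the product of the $\kappa(b_i,b_{i+1})$ over odd $i<j$, and the third is the product over even $i<j$. So $T(b_1\cdots b_j)=\gamma(b_j)p_j$, and $T$ vanishes at words that are not nonempty concatenations of steps. Hence $f_z=T\star1$.
\end{proof}

In the notation of \eqref{deff}, call an index $j$ {\em genuine} if $b_i\cdots b_j$ is a round for some $i\le j$. The next lemma shows that the other indices hardly matter.

\begin{lemma}\label{sound}
For every word $w$, we have $\sum_j\ell(b_j)p_j\le1$ and
$$0\le f_z(w)-\sum_{j\ {\rm genuine}}z^{h(b_j)}\ell(b_j)p_j\le1+\tfrac94\theta^2.$$
\end{lemma}

\begin{proof}
We have $\ell(b_j)p_j\le p_j-p_{j+1}$ for $j<t$, and $\ell(b_t)p_t\le p_t$. Summing gives the first claim.

Suppose that the target $y$ of a step $b$ differs from the source $x'$ of a step $b'$ of width $k$. There is a first position $i\le k+1$ at which the two words differ or just one of them has ended. Some letter $\sigma$ occurs at position $i$ in exactly one of them. Then
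$$|\phi_\sigma(y)-\phi_\sigma(x')|\ge\theta^{-i}-\sum_{j>i}\theta^{-j}\ge\tfrac23\theta^{-k-1},$$
and so, whatever the width of $b$,
\begin{equation}\label{penalty}
1-\kappa(b,b')\ge\tfrac49\theta^{-2k-2}.
\end{equation}

A final step $b_j$ of width $k$ contributes at most $4^k\theta^{-3k}p_j\le\theta^{-2k}p_j$ to $f_z(w)$. In particular, the first final step contributes at most $1$. Let $b_j$ be a later final step, of width $k$, with $j$ not genuine, and let $b_{j'}$ be the preceding final step. The target of $b_{j'}$ is an initial configuration, and $b_{j'+1}\cdots b_j$ is not a round. Hence there is an $i$ with $j'\le i<j$ such that the target of $b_i$ is not the source of $b_{i+1}$. Take the largest such $i$. Then $b_{i+1},\ldots,b_j$ all have width $k$, and \eqref{penalty} gives
$$p_i-p_{i+1}\ge\left(1-\kappa(b_i,b_{i+1})\right)p_i\ge\tfrac49\theta^{-2k-2}p_j.$$
So $b_j$ contributes at most $\frac94\theta^2(p_i-p_{i+1})$. Different indices $j$ give different indices $i$, and the differences $p_i-p_{i+1}$ sum to at most $1$.
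\end{proof}

If $w$ consists of $q$ copies of one round of width $k$ that ends with $h$ marked cells, then every factor $\kappa$ in \eqref{deff} equals $1$, and
\begin{equation}\label{honest}
f_z(w)=z^h\left(1-(1-\theta^{-3k})^q\right).
\end{equation}
We can now prove the result from which all our existence statements follow.

\begin{theorem}\label{realise}
For every fast admissible function $g$, there is a pair $\C{B}$ of binary matrices with $m_n(\C{B})\asymp\lambda^ng(n)$.
\end{theorem}

\begin{proof}
Let $\eps\in(0,1)$ be as in the definition of a fast function, and choose $\tau$ so large that
\begin{equation}\label{tau}
(1-\eps)(\tau+3\log_2\theta)<\tau.
\end{equation}
Let $q_k$ be the $(1,1)$ entry of $\Qb^{3k}$. These integers increase with $k$, and they satisfy $q_k\le\theta^{3k}$ and $q_k\asymp\theta^{3k}$. Put
$$n_k:=(k+1)2^{\tau k}q_k.$$
Since $n_{k+1}=O(n_k)$, there is an integer $R\ge1$ with $g(n_1)\le2^R$ and $g(n_{k+1})\le2^Rg(n_k)$ for all $k$. Then $H(k):=\lfloor R^{-1}\log_2g(n_k)\rfloor$ satisfies
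\begin{equation}\label{H}
0\le H(k)\le k,\qquad H(k+1)-H(k)\in\{0,1\},\qquad2^{RH(k)}\asymp g(n_k).
\end{equation}

Let $\C{M}$ be the following machine. On $k$ cells it computes $n_k$ and runs the machine for $g$ on $n_k$. If that machine accepts, $\C{M}$ marks exactly $H(k)$ cells and accepts. This requires $O(k)$ bits of storage. With a large enough tape alphabet it can be done on a single tape of $k$ cells, at the cost of a factor polynomial in $k$ in the running time. So $\C{M}$ has an accepting run of $k^{O(1)}n_k^{1-\eps}$ moves, which by \eqref{tau} is fewer than $2^{\tau k}$ for large $k$. Thus rounds of width $k$ exist for all large $k$, and every round of width $k$ ends with $H(k)$ marked cells.

Put $\Phi(n):=\max_{|w|=n}f_2(w)$, a nondecreasing function. For large $k$, the word made of $q_k$ copies of a round of width $k$ has length $n_k$. By \eqref{honest}, $\Phi(n_k)\ge c\,2^{H(k)}$ for a constant $c>0$.

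For the upper bound, let $|w|=n_k$. By Lemma \ref{sound} and \eqref{H}, the genuine indices whose steps have width at most $k$ contribute at most $2^{H(k)}$ to $f_2(w)$. Distinct rounds in $w$ do not overlap, because a round has no final step other than its last. So at most $q_k$ genuine indices belong to rounds of width greater than $k$. One of width $k'>k$ contributes at most
$$2^{H(k')}\theta^{-3k'}\le2^{H(k)}\theta^{-3k}\le2^{H(k)}/q_k.$$
Using Lemma \ref{sound} for the remaining indices, we obtain $\Phi(n_k)\le2^{H(k)+1}+O(1)$.

Hence $\Phi(n_k)^R\asymp g(n_k)$. Both $\Phi$ and $g$ are nondecreasing and $g(n_{k+1})\asymp g(n_k)$, so $\Phi(n)^R\asymp g(n)$. The pointwise power $f_2^R$ is $\Lambda$-regular by Lemma \ref{isregular}, and Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{lemma}\label{slow}
If $g$ is admissible, then $g_c(n):=g(\lceil n^{1/c}\rceil)$ is admissible and fast for every sufficiently large integer $c$.
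\end{lemma}

\begin{proof}
Clearly $g_c$ is nondecreasing and $g_c(2n)=O(g_c(n))$. A shortest accepting run of the machine for $g$ repeats no configuration, so it has $O(n^b)$ steps for some $b$. The integer $\lceil n^{1/c}\rceil$ can be found in space $O(\log n)$ and time polynomial in $\log n$. For $c\ge2b$, we can therefore compute $g_c$ in space $O(\log n)$ with an accepting run of $O(n^{1/2})$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
If $g$ is admissible, then so is $n\mapsto g(n^c)$. Thus (i) implies (iii) by Theorem \ref{necessary}. Applying Theorem \ref{realise} to the function $g_c$ of Lemma \ref{slow} shows that (iii) implies (ii), since $g_c(n^c)=g(n)$. If $g$ is fast, Theorem \ref{realise} applies to $g$ itself. Lemma \ref{monotone} gives the last assertion, and with it the implication from (ii) to (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
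Let $U$ be as in Lemma \ref{space}.

(a) The rationals $\lfloor\log_2U(n)\rfloor/\lfloor\log_2n\rfloor$, for $n\ge2$, form a bounded, nonnegative, computable sequence. They differ from $\log a_n(\A)/\log n$ by $O(1/\log n)$, which proves the first statement.

Conversely, let $(x_j)$ be a bounded computable sequence of nonnegative rationals. Fix a deterministic machine that prints its terms in order. Let $t_1<t_2<\cdots$ be the times at which it finishes printing $x_1,x_2,\ldots$, and put $k_j=2^{t_j^2}$. Then $k_{j+1}/k_j\to\infty$. Define $y_i=0$ for $i<k_1$ and $y_i=x_j$ for $k_j\le i<k_{j+1}$, and set
$$F(k):=\lfloor y_1+\cdots+y_k\rfloor,\qquad g(n):=2^{F(\lfloor\log_2n\rfloor)}.$$
Since $F(k)/k$ is within $1/k$ of an average of the $y_i$, its limit points lie between $\liminf x_j$ and $\limsup x_j$. At $k=k_{j+1}-1$ it equals $x_j+o(1)$. So $F(k)/k$, and hence $\log g(n)/\log n$, has the same lower and upper limits as $(x_j)$.

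The function $F$ is nondecreasing and has bounded increments. To find $F(k)$ it suffices to run the machine for $\sqrt{\log_2k}$ steps and to combine the numbers printed, with integer coefficients at most $k$. This takes space $O(k)$ and time polynomial in $k$. Thus $g$ is admissible and fast, and Theorem \ref{realise} gives the required pair.

(b) If $a_n(\A)\asymp n^\alpha$, then $\alpha\ge0$, and $\lfloor\log_2U(2^k)\rfloor=\alpha k+O(1)$ is computed in nondeterministic space $O(k)$. So $\alpha$ is context-sensitive.

Conversely, let $F(k)=\alpha k+O(1)$ be computed in nondeterministic space $O(k)$. Then $g(n):=\max\{2^{F(k)}:1\le k\le\log_2(2n)\}$ is admissible and $g(n)\asymp n^\alpha$. Choose $c$ as in Lemma \ref{slow}. The function $g_c(n)^c$ is admissible, fast and of order $n^\alpha$, so Theorem \ref{realise} applies to it.

The final statement follows from (a), because negative terms of a sequence with a nonnegative limit may be replaced by $0$.
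\end{proof}

The change of time scale in Theorem \ref{functions} reflects a question about running time. Suppose that $\rho(\A)=2$, and take $r=2$ in the proof of Lemma \ref{space}. Then a lower bound for $a_n(\A)$, correct up to a constant factor, can be certified in space $O(\log n)$ and time $n(\log n)^{O(1)}$. So the time bound $n^{1-\eps}$ in Theorem \ref{realise} is close to what is necessary. To take $c=1$ always, one would need such nearly linear time certificates for every admissible function, whereas the space bound only supplies certificates of polynomial length. Theorem \ref{main} is not affected by this question.

\section{Application to regular sequences}\label{sec:app}

We recall a fact about minimal representations \cite[Chapters 2 and 7]{BR}. A nonzero $\B{Q}$-regular function has a representation $f(w)={\bf w}^T\Ab_w{\bf v}$ in which the vectors ${\bf w}^T\Ab_u$ span $\B{Q}^{1\times d}$ and the vectors $\Ab_v{\bf v}$ span $\B{Q}^{d\times1}$. If $f$ is $\B{Z}$-regular, this representation can be chosen with integer entries. As in \cite{BCH}, each entry of $\Ab_w$ is then a fixed linear combination of values $f(uwv)$, with $u$ and $v$ in a fixed finite set. So there are constants $C$ and $L$ such that
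\begin{equation}\label{minimal}
C^{-1}\max_{|w|=n}|f(w)|\le m_n(\A)\le C\max_{n\le|w|\le n+L}|f(w)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{regular}]
Take an integer representation satisfying \eqref{minimal}, and let $\A'=\A\cup\{\Ib\}$. This set is non-degenerate, and $m_n(\A')=\max_{j\le n}m_j(\A)$. For $n\ge L$, \eqref{minimal} gives
$$C^{-1}\mu_n(f)\le m_n(\A')\le m_L(\A')\,m_{n-L}(\A')\le C\,m_L(\A')\,\mu_n(f).$$
Hence $\mu_n(f)\asymp m_n(\A')$ and $\rho(f)=\rho(\A')$. The restrictions now follow from Theorem \ref{main}.

For the converse, each pair $\C{B}$ in the proof of Theorem \ref{main} has $m_n(\C{B})\asymp\lambda^ng(n)$ with $g$ nondecreasing. The function $f(w)={\bf 1}^T\Bb_w{\bf 1}$ is nonnegative and $\B{Z}$-regular, and it satisfies $\mu_n(f)\asymp m_n(\C{B})$.
\end{proof}

We finish by using \eqref{minimal} to show that Lemma \ref{monotone} fails for matrices with entries of both signs. Varney and Morris \cite{VM} call a sequence {\em weakly increasing} if $a_n=O(a_{n'})$ uniformly for $n\le n'$, and {\em weakly upper regularly varying} if $a_{cn}=O(a_n)$ for each fixed integer $c\ge1$. The sequence below has neither property.

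\begin{proposition}\label{dips}
There is a finite non-degenerate set $\A$ of integer matrices such that, for infinitely many even $N$,
$$a_N(\A)\le N^{-1/9}\min\{a_{N/2}(\A),a_{2N}(\A)\}.$$
\end{proposition}

\begin{proof}
Use the construction of Section \ref{sec:class} with $\theta=4$ and $\tau=1$. Let $K=\{2^{2^i}:i\ge0\}$. Take for $\C{M}$ a deterministic machine, running in time polynomial in $k$, that accepts exactly when $k\in K$ and then has all $k$ cells marked. Rounds of width $k$ exist for all large $k\in K$, and for no $k\notin K$. The function
$$f(w):=f_4(w)^8-|w|\,f_2(w)^8$$
is $\B{Q}$-regular. It is polynomially bounded, because $0\le f_z(w)\le|w|$.

Let $k\in K$ be large, put $N=2^{8k}$, and let $|w|\le2N$. A round of width greater than $k$ has length at least $2^{k^2}$, so it does not occur in $w$. A round of width less than $k$ has width at most $\sqrt k$. Let $\xi\in[0,1]$ be the sum of $\ell(b_j)p_j$ over the genuine $j$ with $k(b_j)=k$. By Lemma \ref{sound},
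$$f_2(w)=2^k\xi+O(4^{\sqrt k}),\qquad f_4(w)=4^k\xi+O(4^{\sqrt k}),$$
and therefore
$$f(w)=2^{16k}\left(\xi^8\left(1-\frac{|w|}N\right)+O\big(2^{-k}4^{\sqrt k}\big)\right).$$
If $|w|=N+O(1)$, this is $O(2^{15k}4^{\sqrt k})$. On the other hand, $64^k$ copies of a round of width $k$ have total length $(k+1)2^{7k}\le N/2$, and any word that begins with them has $\xi\ge1/2$. So there are words of lengths $N/2$ and $2N$ at which $|f(w)|\asymp2^{16k}$.

Let $\A$ be a set of rational matrices satisfying \eqref{minimal} for $f$. Since $f$ is unbounded and polynomially bounded, $\rho(\A)=1$. By \eqref{minimal}, the quotient of $a_N(\A)$ by either $a_{N/2}(\A)$ or $a_{2N}(\A)$ is $O(2^{-k}4^{\sqrt k})$, which is less than $N^{-1/9}=2^{-8k/9}$ for large $k$. Multiplying the matrices by a common denominator does not change $a_n(\A)$.
\end{proof}

\end{document}
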